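\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cZ{\mathcal{Z}}
\def\be{\mathbf{e}}
\def\bk{\mathbf{k}}
\def\bu{\mathbf{u}}
\def\bV{\mathbf{V}}
\def\eps{\varepsilon}
\def\env{\mathrm{env}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Quantization of the Hall Conductivity of Lattice Electrons Coupled to Gapless Phonons}
\author{Claude}
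\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a weakly interacting two-dimensional band insulator coupled weakly and linearly to a harmonic bath, the zero-temperature Hall conductivity is proved to be exactly quantized, and the longitudinal conductivity to vanish. The bath need not have a spectral gap. It only needs an integrable imaginary-time correlation function, which includes the acoustic phonons of a three-dimensional host crystal and Ohmic baths. For an arbitrary neutral environment with weak bounded coupling, the adiabatic curvature on a torus of side $L$ is proved to be quantized up to an error $O((1+\gamma^{-4})e^{-c\sqrt L})$, where $\gamma$ is the finite-size gap. The proof inserts the electric field into the covariance as a twist and removes it from each term of a tree expansion by a gauge transformation adapted to that term.
\end{abstract}

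\section{Introduction}
\subsection{Introductory remarks}
The Hall conductivity of a two-dimensional insulator is an integer multiple of a universal constant. For independent electrons the integer is a Chern number (\cite{TKNN}). For interacting electrons the arguments of \cite{NTW}, \cite{AS} were made into a theorem by Hastings and Michalakis (\cite{HM}). Giuliani, Mastropietro and Porta (\cite{GMP}) proved that weak short-range interactions do not change the Kubo conductivity of a band insulator. These results and their successors (e.g., \cite{BBDF}, \cite{KS}, \cite{F}) concern systems whose spectral gap stays open in the infinite-volume limit.

No crystal has such a gap. A sample of size $L$ has acoustic phonons of energy $O(1/L)$, and they couple to the electrons. Quantization is expected to survive because phonons carry no charge. This is supported by the order-by-order argument of Coleman and Hill (\cite{CH}) and by numerical work on related models (\cite{LWM}). To our knowledge there has been no non-perturbative proof.

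In this paper we give one for weak coupling. We treat the usual linear coupling to a harmonic bath, with the thermodynamic limit taken before the zero-frequency limit. We also treat a bounded coupling to an environment about which nothing is assumed. There the adiabatic curvature stays quantized even if the gap closes like an arbitrary power of $L$. The results are stated in Subsection \ref{subsec_results}.

The difficulty is that the bath generates a retarded interaction with slow decay. For phonons in a three-dimensional host it falls off like the inverse fourth power of the distance in $2+1$ dimensions. The usual tree expansion still converges. But the Hall conductivity is a first moment of the current correlation, and the interaction has no finite first moment.

Our starting point is the method by which Kashima (\cite{K}, see also \cite{K2}) proved decay of correlations in the Hubbard model on the copper-oxide lattice. The interaction is invariant under local phase rotations of the fields. So a plane-wave factor in front of a correlation function can be turned into a complex twist of the covariance, and the problem becomes one about the twisted covariance alone. This mechanism asks nothing of the decay of a neutral interaction, and that is what we exploit. An electric field of frequency $\eta$ is a time-dependent twist with field strength $O(\eta)$. In each term of the expansion we choose the gauge which follows a minimal spanning tree of the space-time points of that term. In this gauge the twist on every covariance is $O(\eta)$, up to a polynomial in the order of the term and a finite-size error. Hence the interaction changes the current correlation by $O(\eta^2)$ and the conductivity by $O(\eta)$.

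Let us compare this with the closest earlier work. First, \cite{GMP} combines Ward identities with the smoothness of correlation functions in momentum and frequency. We use no smoothness, and neither the interaction nor the bath has to be translation invariant. Secondly, the proofs in \cite{HM}, \cite{BBDF} use quasi-adiabatic evolution, whose range is the size of the sample when the gap is of order $1/L$. In our proof the gap enters only through clustering in imaginary time, at a polynomial cost. Thirdly, \cite{K} controls the twisted determinants by a multi-scale integration over the Matsubara frequency. After our change of gauge only minors of the untwisted covariance remain, and the bound of \cite{BP} suffices. The reason for the cancellation is the one found in \cite{CH}. Extracting a phase from a Green's function is familiar from magnetic perturbation theory (\cite{N}), and tree gauges are standard in lattice gauge theory. What is new is their use inside a convergent determinant expansion.

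We do not treat strong coupling, a Fermi level inside localized spectrum, long-range piezoelectric coupling, or coupling to the hopping between different unit cells. For phonons of a strictly two-dimensional crystal we obtain only the partial statement in Remark \ref{rem_2d}. The Kubo formula is taken as the definition of the conductivity.

The paper is organized as follows. The rest of this section defines the model and states the results. Section \ref{sec_formulation} expresses the conductivity by a twisted partition function and expands it. Section \ref{sec_preliminaries} estimates the covariance and constructs the gauge. Section \ref{sec_estimation} sums the expansion and proves the theorems. Appendix \ref{app_free} computes the free conductivity, and Appendix \ref{app_phonon} verifies our hypothesis for acoustic phonons.

\subsection{Electrons coupled to a neutral environment}
Fix $B,r\in\N$ and $E_{max}\ge\Delta>0$. For $L>2r$ let $\Lambda:=(\Z/L\Z)^2$. For $x\in\Lambda$ let $[x]\in\Z^2$ be a representative of minimal $\ell^1$-norm, and let $|x|$ be this norm. Each cell $x$ carries $B$ fermionic modes $\psi_{xp}$. The one-particle Hamiltonian $h$ is a Hermitian operator on $\ell^2(\Lambda;\C^B)$ with
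\begin{equation}\label{eq_h}
h(x,y)=0\ \text{ if }|x-y|>r,\qquad \operatorname{spec}h\subset[-E_{max},-\Delta]\cup[\Delta,E_{max}].
\end{equation}
We call $h$ \emph{periodic} if $h(x,y)=\mathsf h([x-y])$ for a fixed $\mathsf h$ of range $r$ whose Bloch matrix $\hat h(\bk):=\sum_xe^{-i\bk\cdot x}\mathsf h(x)$ satisfies the spectral condition in \eqref{eq_h} for all $\bk\in\R^2$. In this case let $P(\bk)$ be the negative spectral projection of $\hat h(\bk)$. Its Chern number is
$$
\nu:=\frac1{2\pi i}\int_{[-\pi,\pi]^2}\tr P[\partial_1P,\partial_2P]\,d\bk\in\Z .
$$

For $A\in\C^2$ set $h_A(x,y):=e^{iA\cdot[x-y]}h(x,y)$ and $H_0(A):=\sum\psi_{xp}^*h_A(x,y)_{pq}\psi_{yq}$. For $I=(x,p,q)$ set $\rho_I:=\psi_{xp}^*\psi_{xq}$. The Hamiltonian is
$$
H(A):=H_0(A)+\frac12\sum_{I,I'}v(I,I'):\!\rho_I\rho_{I'}\!:+H_{\env}+\sum_I\rho_I\otimes\Phi_I,\qquad H:=H(0).
$$
The colons denote normal ordering. The function $v$ is symmetric and such that the second term is Hermitian. The operators $H_\env$ and $\Phi_I$ act on the Hilbert space of the environment, and $\Phi_{(x,p,q)}^*=\Phi_{(x,q,p)}$. We consider two kinds of environment.
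\begin{enumerate}
\item[(H)] \emph{Harmonic bath.} Here $H_\env=\sum_l\omega_lb_l^*b_l$ with finitely many boson modes and $\omega_l>0$. Each $\Phi_I$ is a linear combination of the $b_l,b_l^*$. We set $g:=0$ and
$$
D(I,I';\tau):=\frac{\Tr(e^{-(\beta-\tau)H_\env}\Phi_Ie^{-\tau H_\env}\Phi_{I'})}{\Tr e^{-\beta H_\env}}\quad(0\le\tau<\beta),
$$
extended periodically in $\tau$.
\item[(G)] \emph{General environment.} Here $H_\env$ is any self-adjoint operator with $\Tr e^{-\beta H_\env}<\infty$ for all $\beta>0$, and the $\Phi_I$ are bounded. We set $g:=\max_I\|\Phi_I\|$ and $D:=0$.
\end{enumerate}
In both cases the size of the coupling is measured by
$$
\kappa_\beta:=g+\max_I\sum_{I'}\Big(|v(I,I')|+\int_0^\beta|D(I,I';\tau)|\,d\tau\Big).
$$

Let $\<\cdot\>$ be the Gibbs state of $H$ at inverse temperature $\beta$. Let $E_0$ be the lowest eigenvalue of $H$, let $\Pi$ be its eigenprojection, and let $\gamma$ be the distance from $E_0$ to the rest of the spectrum. For $\beta=\infty$ the state is $\Pi/\Tr\Pi$. Let $J_j$ and $J_{jk}$ be the first and second derivatives of $H_0(A)$ at $A=0$. The linear response of the current density to a field $Ee^{\eta t}$ $(t\le0$, $\eta>0)$ is given by the Kubo formula
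\begin{equation}\label{eq_kubo}
\sigma_{jk}(\eta):=\frac1{\eta L^2}\Big(\<J_{jk}\>-i\int_{-\infty}^0e^{\eta t}\<[J_j,e^{itH}J_ke^{-itH}]\>\,dt\Big).
\end{equation}
We write $\sigma^0_{jk}(\eta)$ for the same quantity with $v=0$ and $\Phi=0$.

\subsection{Quantization of the Hall conductivity}\label{subsec_results}
Let $\epsilon_{12}=-\epsilon_{21}=1$ and $\epsilon_{11}=\epsilon_{22}=0$.

\begin{theorem}\label{thm_harmonic}
There are $\kappa_0,c,c'>0$, depending only on $B,r,E_{max},\Delta$, such that the following statements hold for every harmonic bath.
\begin{enumerate}[(i)]
\item If $1\le\beta<\infty$, $\kappa_\beta\le\kappa_0$ and $\eta\in(2\pi/\beta)\N$, then
$$
|\sigma_{jk}(\eta)-\sigma_{jk}^0(\eta)|\le c\big(\eta+\eta^{-1}e^{-c'\sqrt L}\big).
$$
\item If $h$ is periodic and $\kappa_\beta\le\kappa_0$ for all large $\beta$, then at zero temperature
$$
\Big|\sigma_{jk}(\eta)-\frac{\nu}{2\pi}\epsilon_{jk}\Big|\le c\big(\eta+\eta^{-1}e^{-c'\sqrt L}\big)\quad(\forall\eta\in(0,1]).
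$$
\end{enumerate}
\end{theorem}

The main example is a layer of electrons in a crystal $\Lambda\times(\Z/L_3\Z)$ with $1\le L_3\le L$. Let $\bu(z)\in\R^3$ be the displacement of the atom $z$ and $\mathbf p(z)$ its momentum. Remove the center-of-mass mode and set
\begin{equation}\label{eq_phonon}
\begin{split}
&H_\env:=\frac12\sum_z|\mathbf p(z)|^2+\frac12\<\bu,\cK\bu\>,\\
&\Phi_{(x,p,q)}:=\lambda\sum_{j,l=1}^3M^{jl}_{pq}\big(\bu_l((x,0)+\be_j)-\bu_l(x,0)\big).
\end{split}
\end{equation}
Here $\lambda\in\R$ and the $M^{jl}$ are fixed Hermitian matrices. The force matrix $\cK$ is a fixed real symmetric translation invariant operator of finite range. Its symbol satisfies $\hat\cK(0)=0$ and $\hat\cK(\bk)\ge c_0|\bk|^2$ on $[-\pi,\pi]^3$ for some $c_0>0$. This is the deformation-potential coupling to acoustic phonons.

\begin{corollary}\label{cor_phonon}
Let $h$ be periodic and $\max_I\sum_{I'}|v(I,I')|\le\kappa_0/2$. There is $\lambda_0>0$ such that, for the bath \eqref{eq_phonon} with $|\lambda|\le\lambda_0$ and $\log L\le L_3\le L$, the zero-temperature conductivity satisfies
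$$
\lim_{\eta\searrow0}\ \limsup_{L\to\infty}\Big|\sigma_{jk}(\eta)-\frac\nu{2\pi}\epsilon_{jk}\Big|=0 .
$$
\end{corollary}

For a general environment we consider the adiabatic curvature of \cite{NTW}, \cite{AS}, \cite{HM}, averaged over the ground states:
$$
\sigma^{ad}:=\frac2{L^2\Tr\Pi}\operatorname{Im}\Tr\big(\Pi J_1(1-\Pi)(H-E_0)^{-2}J_2\big).
$$

\begin{theorem}\label{thm_general}
There are $\kappa_0,c,c'>0$, depending only on $B,r,E_{max},\Delta$, such that for periodic $h$ and every general environment with $\kappa_\beta\le\kappa_0$,
$$
\Big|\sigma^{ad}-\frac\nu{2\pi}\Big|\le c\,(1+\gamma^{-4})\,e^{-c'\sqrt L}.
$$
\end{theorem}

\begin{remark}
The coupled system in Corollary \ref{cor_phonon} is gapless. Let $Q,Q'$ be the coordinate and momentum of a mode of frequency $\omega$. Then $[Q,[H,Q]]=1$ and $[Q',[H,Q']]=\omega^2$. With Hilbert--Schmidt norms it follows that
$$
2\gamma\|(1-\Pi)Q\Pi\|^2\le\Tr\Pi,\qquad 2\gamma\|(1-\Pi)Q'\Pi\|^2\le\omega^2\Tr\Pi .
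$$
Since $\Tr\Pi=|\Tr\Pi[Q,Q']|\le2\|(1-\Pi)Q\Pi\|\,\|(1-\Pi)Q'\Pi\|$, we get $\gamma\le\omega$. Thus $\gamma=O(1/L)$.
\end{remark}

\begin{remark}
Couple the charge of each cell to its own bath through $\sum_lg_l(b_{xl}+b_{xl}^*)$. Then $D\ge0$, and the bath contributes $2B\sum_lg_l^2/\omega_l$ to $\kappa_\beta$. The constants in Theorem \ref{thm_harmonic} do not depend on the number of modes. So the theorem covers arbitrarily fine discretizations of Ohmic and sub-Ohmic baths.
\end{remark}

\begin{remark}\label{rem_2d}
For $L_3=1$ Lemma \ref{lem_phonon} loses a factor $\log L$. Theorem \ref{thm_harmonic} then applies as long as $\lambda^2\log L$ is small, but not in the limit $L\to\infty$ at fixed $\lambda$.
\end{remark}

\begin{remark}
In Theorem \ref{thm_general} the environment need not be local, harmonic or weakly interacting, and the $\Phi_I$ need not commute. It may be an ordered magnet, a spin liquid, or an anharmonic crystal coupled through a bounded function of the strain. The error tends to zero whenever $\gamma\ge e^{-c'\sqrt L/5}$. We do not prove a lower bound on $\gamma$ for these examples.
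\end{remark}

\section{Formulation}\label{sec_formulation}
From now on $c,c'$ denote positive constants which depend only on $B,r,E_{max},\Delta$ and may change from line to line. Unless stated otherwise, $1\le\beta<\infty$ and $\eta\in(2\pi/\beta)\N$. Let $|\tau|_\beta$ be the distance from $\tau$ to $\beta\Z$. For $X=(x,\tau)$, $Y=(y,\tau')$ set $d(X,Y):=|x-y|+|\tau-\tau'|_\beta$. Note that
\begin{equation}\label{eq_sum_exp}
\sum_{y\in\Lambda}\int_0^\beta d\tau'\,e^{-s\,d(X,Y)}\le\frac2s\sum_{y\in\Z^2}e^{-s|y|}\quad(\forall s>0).
\end{equation}
We often use H\"older's inequality for Schatten norms in the following form. If $s_l\ge0$, $\sum_ls_l=\beta$ and $e^{-\beta H'}$ is a positive trace class operator, then
\begin{equation}\label{eq_holder}
\big|\Tr\big(e^{-s_0H'}O_1e^{-s_1H'}\cdots O_ne^{-s_nH'}\big)\big|\le\Tr e^{-\beta H'}\prod_{l=1}^n\|O_l\|.
\end{equation}

\subsection{The twisted partition function}
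Fix $j,k\in\{1,2\}$. With complex parameters $\alpha,\alpha'$ define the twist
$$
A(\tau):=\alpha e^{i\eta\tau}\be_j+\alpha'e^{-i\eta\tau}\be_k .
$$
The symbols $\partial,\partial'$ denote the derivatives with respect to $\alpha,\alpha'$ at $\alpha=\alpha'=0$. The twist is not small, but it varies slowly:
\begin{equation}\label{eq_slow}
|\partial A(\tau)|=1,\qquad|\partial(A(\tau)-A(\tau'))|\le\eta|\tau-\tau'|_\beta .
\end{equation}
Every estimate stated for $\partial$ holds also for $\partial'$. Let $Z(A)$ be the trace of the time-ordered exponential of $-\int_0^\beta H(A(\tau))d\tau$. Let $Z_0(A)$ be the same trace for $H_0(A(\tau))$ on the fermionic Fock space.

\begin{lemma}\label{lem_wick_rotation}
We have $\partial Z=\partial'Z=0$ and $\partial\partial'\log Z=-\beta L^2\eta\,\sigma_{jk}(\eta)$. The same holds for $Z_0$ and $\sigma^0_{jk}$.
\end{lemma}
\begin{proof}
Let $E_a$ be the eigenvalues of $H$ and $\varpi_a$ their Gibbs weights. Integrating over $t$ in \eqref{eq_kubo} gives
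\begin{equation}\label{eq_spectral}
\sigma_{jk}(\eta)=\frac1{\eta L^2}\Big(\<J_{jk}\>-\sum_{a,a'}\frac{(\varpi_a-\varpi_{a'})(J_j)_{aa'}(J_k)_{a'a}}{E_{a'}-E_a-i\eta}\Big).
\end{equation}
Since $e^{i\eta\beta}=1$, the double sum equals $S:=\int_0^\beta e^{i\eta s}\<e^{sH}J_je^{-sH}J_k\>ds$. By Duhamel's formula, $\partial Z/Z=-\<J_j\>\int_0^\beta e^{i\eta\tau}d\tau=0$, and likewise for $\partial'$. The second-order formula gives $\partial\partial'Z/Z=-\beta\<J_{jk}\>+\beta S$.
\end{proof}

\subsection{The covariance}
For small $\alpha,\alpha'$ let $C_A(X,Y)\in\C^{B\times B}$ be the kernel of $-(\partial_\tau+h_{A(\tau)})^{-1}$ on $\beta$-antiperiodic functions. At equal times we take the limit $\tau\nearrow\tau'$. The untwisted covariance is $C(X,Y)=F_{\tau-\tau'}(h)(x,y)$, where
\begin{equation}\label{eq_F}
F_s(\zeta):=1_{s\le0}\frac{e^{-s\zeta}}{1+e^{\beta\zeta}}-1_{s>0}\frac{e^{-s\zeta}}{1+e^{-\beta\zeta}}\quad(|s|<\beta).
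\end{equation}
Thus $C(X,Y)_{qp}$ is the free time-ordered expectation of $\psi_{yp}^*(\tau')\psi_{xq}(\tau)$.

A \emph{point} is a tuple $\xi=(x,\tau,p,q)$. It stands for $\rho_{(x,p,q)}$ at time $\tau$, and $d\xi$ is counting measure times Lebesgue measure. For points $\xi_l=(X_l,p_l,q_l)$, $l=1,\dots,n$, set
$$
\Gamma^A_{ll'}:=C_A(X_l,X_{l'})_{q_lp_{l'}} .
$$
By Wick's rule, $\det\Gamma^A$ is the time-ordered expectation of these $n$ bilinears for the twisted free system. Bilinears at equal times are normal ordered.

\subsection{The tree expansion}
A \emph{vertex} is either a point or an ordered pair of points. Introduce commuting symbols $\varphi(\xi)$, with $\varphi=0$ in case (H). Let $\mu$ be the measure on vertices which equals $-\varphi(\xi)d\xi$ on points and
$$
w(d\xi,d\xi'):=\frac12\big(D(I,I';\tau-\tau')-v(I,I')\delta(\tau-\tau')\big)\,d\xi\,d\xi'
$$
on pairs. The measure $w$ is symmetric and invariant under time translations. Let $|\mu|$ be $g\,d\xi$ on points and $|w|$ on pairs. Set
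\begin{equation}\label{eq_series}
\cZ(A):=\sum_{N=0}^\infty\frac1{N!}\int\mu(dV_1)\cdots\mu(dV_N)\det\Gamma^A,
\end{equation}
where $\Gamma^A$ is formed from all the points of $V_1,\dots,V_N$.

We regard \eqref{eq_series} as an element of the commutative Banach algebra of series
$$
F=\sum_n\int\theta_n(\xi_1,\dots,\xi_n)\prod_{l=1}^n\varphi(\xi_l)\,d\xi_l,\qquad\|F\|:=\sum_ng^n\|\theta_n\|_{L^1}<\infty,
$$
with symmetric $\theta_n$. In case (H) this algebra is $\C$. We define two linear functionals on it. The first, $\cL$, replaces $\varphi(\xi_1)\cdots\varphi(\xi_n)$ by the trace against $e^{-\beta H_\env}$ of the time-ordered product of the corresponding $\Phi_I$, evolved with $H_\env$. The second, $F\mapsto\<F\>$, replaces it by the Gibbs expectation of the time-ordered product, evolved with $H$. By \eqref{eq_holder}, $\cL$ is bounded and
\begin{equation}\label{eq_state_bound}
|\<F\>|\le\|F\| .
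\end{equation}\begin{lemma}\label{lem_dyson}
For small $\alpha,\alpha'$ the series \eqref{eq_series} converges absolutely and uniformly, and $Z(A)=Z_0(A)\cL(\cZ(A))$. Moreover, $\cL(F\cZ(0))=\<F\>\cL(\cZ(0))$ for every $F$.
\end{lemma}
\begin{proof}
Each determinant is a normalized trace of operators of norm at most one, interlaced with the twisted free evolution. Hence it is bounded by a constant which depends on $L$ and $\beta$ but not on $N$. Since $|\mu|$ is finite, the series converges.

Expand $Z(A)$ in the Dyson series with respect to the two coupling terms. In case (G) these are bounded. In case (H), $\|\Phi_Ie^{-sH_\env}\|=O(s^{-1/2})$ as $s\searrow0$. Together with \eqref{eq_holder} this shows convergence of the Dyson series in both cases. Wick's rule for the fermions produces the determinants. In case (H), Wick's rule for the bosons pairs $2n$ fields in $(2n)!/(2^nn!)$ ways, which produces the term $D/2$ in $w$. This proves the first identity. The second follows from the same expansion at $A=0$ with further operators $\Phi_I$ inserted.
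\end{proof}

As a formal series in the number of vertices, $\cZ(A)=e^{W(A)}$ with
\begin{equation}\label{eq_W}
W(A):=\sum_{N=1}^\infty\frac1{N!}\int\mu(dV_1)\cdots\mu(dV_N)\,\cE^A(V_1,\dots,V_N),
\end{equation}
where $\cE^A$ is the connected part of $\det\Gamma^A$ with respect to the vertices. Let $u(l)$ be the vertex which contains the point $l$. The forest formula of Brydges and Kennedy and of Abdesselam and Rivasseau (\cite{BK}, \cite{AR}) states that
$$
\cE^A=\sum_T\int_{[0,1]^T}dt\,\Big(\prod_{e\in T}\frac{\partial}{\partial s_e}\Big)\det\big(s_{u(l)u(l')}\Gamma^A_{ll'}\big)\Big|_{s=s^T(t)} .
$$
The sum is over the trees on $\{1,\dots,N\}$. The matrix $s$ is symmetric with $s_{uu}=1$. For $u\ne u'$, the entry $s^T(t)_{uu'}$ is the minimum of $t_e$ along the path from $u$ to $u'$ in $T$. The matrix $s^T(t)$ is positive semidefinite. Carrying out the derivatives gives
\begin{equation}\label{eq_tree}
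\cE^A=\sum_T\sum_{(l_e,l_e')}\pm\prod_{e\in T}\Gamma^A_{l_el_e'}\int_{[0,1]^T}dt\,{\det}'\big(s^T(t)_{u(l)u(l')}\Gamma^A_{ll'}\big).
\end{equation}
For each edge $e$ we choose points $l_e,l_e'$ with $\{u(l_e),u(l_e')\}=e$, which can be done in at most $8$ ways. The rows $l_e$ are distinct, the columns $l'_e$ are distinct, and $\det'$ is the minor in which they are deleted.

\section{Preliminaries}\label{sec_preliminaries}
\subsection{Properties of the covariance}
\begin{lemma}\label{lem_covariance}
There are $K\ge1$ and $m>0$, depending only on $B,r,E_{max},\Delta$, such that the following statements hold.
\begin{enumerate}[(i)]
\item $\|C(X,Y)\|\le Ke^{-8m\,d(X,Y)}$.
\item If $s$ is real positive semidefinite with unit diagonal, every minor of $(s_{u(l)u(l')}\Gamma^0_{ll'})$ has modulus at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): We use an imaginary twist as in \cite{CT}. Fix $y$ and let $h'$ be $h$ conjugated by the multiplication operator $e^{m_0|\cdot-y|}$. By Schur's test,
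$$
\|h'-h\|\le(2r+1)^2E_{max}(e^{m_0r}-1)\le\Delta/4
$$
for a suitable $m_0>0$. Consider the contour of points $\zeta$ at distance $\Delta/2$ from $[-E_{max},-\Delta]\cup[\Delta,E_{max}]$. On it $\|(\zeta-h')^{-1}\|\le4/\Delta$, so $\|(\zeta-h)^{-1}(x,y)\|\le4\Delta^{-1}e^{-m_0|x-y|}$. The poles of $F_s$ are at the imaginary Matsubara frequencies, outside the contour. Since $|\operatorname{Re}\zeta|\ge\Delta/2$ on the contour, \eqref{eq_F} gives $|F_s(\zeta)|\le(1-e^{-\Delta/2})^{-1}e^{-\Delta|s|_\beta/2}$. Cauchy's formula proves the claim with $8m=\min\{m_0,\Delta/2\}$.

(ii): This is the argument of \cite{BP}. Write $s_{uu'}=f_u\cdot f_{u'}$ with unit vectors $f_u\in\R^N$. Consider free fermions with one-particle Hamiltonian $h\otimes1$ on $\ell^2(\Lambda;\C^B)\otimes\C^N$. Assign to the row $l$ the annihilation operator of $\delta_{x_lq_l}\otimes f_{u(l)}$ at time $\tau_l$. Assign to the column $l$ the creation operator of $\delta_{x_lp_l}\otimes f_{u(l)}$ at time $\tau_l$. By Wick's rule a minor is, up to sign, the time-ordered expectation of the operators of its rows and columns. These have norm one, so \eqref{eq_holder} applies.
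\end{proof}

\subsection{The twist on a single covariance}
For $n\in\N$ set $\eps_n:=\eta+e^{-mL/(4n)}$.

\begin{lemma}\label{lem_one_line}
For $X=(x,\tau)$, $Y=(y,\tau')$ define $\tilde C_A(X,Y):=e^{-iA(\tau)\cdot[x-y]}C_A(X,Y)$. Then
$$
\|\partial\tilde C_A(X,Y)\|\le c\,\eps_1e^{-2m\,d(X,Y)},\qquad\|\partial\partial'\tilde C_A(X,Y)\|\le c\,\eps_1^2e^{-2m\,d(X,Y)} .
$$
\end{lemma}
\begin{proof}
Fix $X$ and let $G$ be multiplication by $e^{-iA(\tau)\cdot[x-z]}$, $z\in\Lambda$. This operator does not depend on the running time $s$. Hence $\tilde C_A(X,Y)$ is the $(X,Y)$ entry of $-(\partial_s+\tilde h(s))^{-1}$, where $\tilde h(s):=G^{-1}h_{A(s)}G$. We have $\tilde h(s)(z,z')=e^{i\theta}h(z,z')$ with
$$
\theta:=A(s)\cdot[z-z']+A(\tau)\cdot([x-z]-[x-z']).
$$
Let $|z-z'|\le r$ and $Z:=(z,s)$. If $|x-z|<L/2-r$, then $[x-z']=[x-z]+[z-z']$, and so $\theta=(A(s)-A(\tau))\cdot[z-z']$. In any case $|\partial\theta|\le3L$. By \eqref{eq_slow},
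$$
|\partial\theta|\le r\eta\,d(X,Z)+3L\,1_{d(X,Z)\ge L/2-r}\le c\,\eps_1e^{m\,d(X,Z)} .
$$
Since $\theta$ is linear in $(\alpha,\alpha')$, the kernels of $\partial\tilde h$ and $\partial\partial'\tilde h$ are $i(\partial\theta)h$ and $-(\partial\theta)(\partial'\theta)h$. By the resolvent identity, the two derivatives in the claim are the $(X,Y)$ entries of
$$
C(\partial\tilde h)C\quad\text{and}\quad C(\partial\partial'\tilde h)C+C(\partial\tilde h)C(\partial'\tilde h)C+C(\partial'\tilde h)C(\partial\tilde h)C .
$$
Each term is an integral over chains from $X$ to $Y$. Let $S$ be the total length of the covariances in a chain. Every point of the chain, including $Y$, is within distance $S+2r$ of $X$. By Lemma \ref{lem_covariance} (i) the integrand of the second expression is bounded by
$$
c\,\eps_1^2e^{2mS}e^{-8mS}\le c\,\eps_1^2e^{-2m\,d(X,Y)}e^{-4mS}.
$$
The integrand of the first obeys the same bound with $\eps_1$ in place of $\eps_1^2$. Now integrate by \eqref{eq_sum_exp}.
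\end{proof}

\subsection{The gauge of a minimal spanning tree}
The next lemma is the central step. It removes the phases $A(\tau)\cdot[x-y]$ from all entries of $\Gamma^A$ at once.

\begin{lemma}\label{lem_gauge}
For any points $\xi_1,\dots,\xi_n$ there are linear functions $\chi_1,\dots,\chi_n$ of $(\alpha,\alpha')$ such that $\tilde\Gamma^A_{ll'}:=e^{-i\chi_l}\Gamma^A_{ll'}e^{i\chi_{l'}}$ satisfies
$$
|\partial\tilde\Gamma^A_{ll'}|\le c\,n^2\eps_ne^{-m\,d(X_l,X_{l'})},\qquad|\partial\partial'\tilde\Gamma^A_{ll'}|\le c\,n^4\eps_n^2e^{-m\,d(X_l,X_{l'})}
$$
for all $l,l'$.
\end{lemma}
\begin{proof}
Take a tree on $\{1,\dots,n\}$ of minimal total $d$-length and root it at $1$. It need not be related to the trees in \eqref{eq_tree}. Set $\chi_1:=0$. If $l$ has the parent $l^-$, set $\chi_l:=\chi_{l^-}+A(\tau_l)\cdot[x_l-x_{l^-}]$. Then
$$
\tilde\Gamma^A_{ll'}=e^{i\vartheta}\,\tilde C_A(X_l,X_{l'})_{q_lp_{l'}},\qquad\vartheta:=A(\tau_l)\cdot[x_l-x_{l'}]-\chi_l+\chi_{l'} .
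$$
Put $\delta:=d(X_l,X_{l'})$. Every edge on the tree path from $l$ to $l'$ has length at most $\delta$. Otherwise, exchanging it for $\{l,l'\}$ would shorten the tree. Thus the path and $\{l,l'\}$ form a closed polygon with at most $n$ sides, each of length at most $\delta$. We can write
$$
\vartheta=\sum_eA(\tau_e)\cdot\ell_e=\sum_e(A(\tau_e)-A(\tau_l))\cdot\ell_e+A(\tau_l)\cdot\sum_e\ell_e .
$$
Here $e$ runs over the sides, $\tau_e$ is the time of an endpoint of $e$, and $\ell_e\in\Z^2$ is the oriented spatial displacement. They satisfy
$$
|\tau_e-\tau_l|_\beta\le n\delta,\qquad|\ell_e|\le\delta,\qquad\sum_e\ell_e\in L\Z^2.
$$
In particular $\sum_e\ell_e=0$ unless $n\delta\ge L$. By \eqref{eq_slow},
$$
|\partial\vartheta|\le n^2\eta\,\delta^2+n\delta\,1_{\delta\ge L/n}\le c\,n^2\eps_ne^{m\delta/2}.
$$
The function $\vartheta$ is linear in $(\alpha,\alpha')$, and $\eps_1\le\eps_n$. The claim follows from Leibniz' rule, Lemma \ref{lem_covariance} (i) and Lemma \ref{lem_one_line}.
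\end{proof}

\section{Estimation of the expansion}\label{sec_estimation}
\subsection{Bounds on the connected terms}
Shift all the times of $\bV=(V_1,\dots,V_N)$ by $s$ modulo $\beta$. The effect on $\cE^A$ is to replace $(\alpha,\alpha')$ by $(\alpha e^{i\eta s},\alpha'e^{-i\eta s})$. Indeed, the signs due to antiperiodicity cancel between the row and the column of each point. Therefore
\begin{equation}\label{eq_first_derivative}
\partial W=\int_0^\beta ds\,e^{i\eta s}\int\Theta_+(d\bV)\prod_\xi\varphi(\xi+s).
\end{equation}
The product is over the one-point vertices of $\bV$, whose number we call $n(\bV)$, and $\xi+s$ is the shifted point. The measure $\Theta_+$ is carried by configurations, with any $N\ge1$, whose first point has time $0$. It collects the remaining factors in the derivative of \eqref{eq_W}. The same formula holds for $\partial'W$ with $e^{-i\eta s}$ and a measure $\Theta_-$. Let $t(\bV):=\max_l|\tau_l-\tau_1|_\beta$.

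\begin{proposition}\label{prop_main}
There are $\kappa_0,c,c'>0$ such that, if $\kappa_\beta\le\kappa_0$, the series for $\partial W$, $\partial'W$ and $\partial\partial'W$ converge absolutely. With $\eps:=\eta+e^{-c'\sqrt L}$ we have
\begin{equation}\label{eq_second_bound}
\|\partial\partial'W\|\le c\,\beta L^2\eps^2 .
\end{equation}
In case (G) we also have
\begin{equation}\label{eq_first_bound}
\int|\Theta_\pm|(d\bV)\,g^{n(\bV)}(1+t(\bV))\le c\,L^2\eps .
\end{equation}
\end{proposition}
\begin{proof}
Fix $V_1,\dots,V_N$. They contain $n\le2N$ points. Each term of \eqref{eq_tree} uses every row and every column exactly once. It is therefore unchanged if we replace $\Gamma^A$ by the matrix $\tilde\Gamma^A$ of Lemma \ref{lem_gauge}. Note that $\tilde\Gamma^0=\Gamma^0$.

After this replacement we differentiate. Each derivative acts on one of at most $n^2$ entries. If the entry is a tree factor, Lemma \ref{lem_gauge} bounds it and retains the decay $e^{-md}$. If the entry lies in the minor, we obtain the differentiated entry, a factor $|s_{uu'}|\le1$ and a smaller minor. All remaining tree factors and minors are untwisted and are bounded by Lemma \ref{lem_covariance}. With $d_e:=d(X_{l_e},X_{l'_e})$ and
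$$
\cM_N:=\sum_T\sum_{(l_e,l_e')}\prod_{e\in T}Ke^{-md_e/2},
$$
we conclude that
\begin{equation}\label{eq_pointwise}
|\partial\cE^A|\le c\,N^4\eps_{2N}\cM_N,\qquad|\partial\partial'\cE^A|\le c\,N^8\eps_{2N}^2\cM_N .
\end{equation}
In case (G) the two points of a pair have the same time, so $t(\bV)\le\sum_ed_e$ in every term. The unused factor $\prod_ee^{-md_e/2}$ shows that the first bound in \eqref{eq_pointwise} also holds for $(1+t(\bV))|\partial\cE^A|$.

Next we integrate $\cM_N$. Fix the tree, the type of each vertex and the points $l_e,l_e'$. Integrate from the leaves towards $V_1$. A leaf is attached by one of its points. If it has a second point, the integral over that point is at most $\kappa_\beta/2$, by the symmetry of $w$. If it has not, it carries the factor $g\le\kappa_\beta$. The integral over the attached point is bounded by \eqref{eq_sum_exp}. So each leaf gives a factor $c\kappa_\beta$. The root gives $c\kappa_\beta\beta L^2$, or $c\kappa_\beta L^2$ if the time of its first point is fixed.

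There are $N^{N-2}\le e^NN!$ trees, $2^N$ choices of types and at most $8^{N-1}$ choices of points. Hence
$$
\frac1{N!}\int|\mu|(dV_1)\cdots|\mu|(dV_N)\,\cM_N\le\beta L^2(c_1\kappa_\beta)^N,
$$
where $c_1$ depends only on $B,r,E_{max},\Delta$. The factor $\beta$ is absent if the first time is fixed. Take $\kappa_0:=1/(2c_1)$. Splitting the sum at $N=\sqrt L$ gives
$$
\sum_{N\ge1}2^{-N}N^{4a}\eps_{2N}^a\le c\,(\eta+e^{-c'\sqrt L})^a\quad(a=1,2).
$$
Together with \eqref{eq_pointwise} this proves all the claims.
\end{proof}

The identity $\partial\partial'\cZ=(\partial\partial'W+\partial W\,\partial'W)\cZ(0)$ holds order by order in the number of vertices. By Lemma \ref{lem_dyson} and Proposition \ref{prop_main} all the series in it converge absolutely, so it holds in the Banach algebra. Apply $\cL$ and use Lemmas \ref{lem_wick_rotation} and \ref{lem_dyson}. Since the first derivatives of $Z$ and $Z_0$ vanish, we obtain
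\begin{equation}\label{eq_master}
\sigma_{jk}(\eta)-\sigma^0_{jk}(\eta)=-\frac{\<\partial\partial'W\>+\<\partial W\,\partial'W\>}{\beta L^2\eta}\qquad(\kappa_\beta\le\kappa_0).
\end{equation}

To reach zero temperature at fixed $L$ and $\eta$ we let $\beta\to\infty$ along $(2\pi/\eta)\N$. The Gibbs state converges to $\Pi/\Tr\Pi$ in trace norm, and \eqref{eq_kubo} is the expectation of a bounded operator. Hence $\sigma_{jk}(\eta)$ and $\sigma^0_{jk}(\eta)$ converge to their zero-temperature values.

\subsection{The harmonic bath}
\begin{proof}[Proof of Theorem \ref{thm_harmonic}]
There are no one-point vertices. So the inner integral in \eqref{eq_first_derivative} does not depend on $s$, and $\partial W=0$. Now \eqref{eq_master} and \eqref{eq_second_bound} give $|\sigma_{jk}(\eta)-\sigma^0_{jk}(\eta)|\le c\,\eps^2/\eta$, which is (i). The claim (ii) follows by letting $\beta\to\infty$ and using Lemma \ref{lem_free}.
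\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_phonon}]
By Lemma \ref{lem_phonon}, $\kappa_\beta\le\kappa_0/2+2c_{ph}\lambda^2$ for all $\beta$. Take $\lambda_0^2:=\kappa_0/(4c_{ph})$ and apply Theorem \ref{thm_harmonic} (ii).
\end{proof}

\subsection{The general environment}
The term $\<\partial W\,\partial'W\>$ describes two electronic clusters which communicate only through the environment. It is the only place where the gap enters.

\begin{lemma}\label{lem_two_clusters}
In case (G) assume $\kappa_\beta\le\kappa_0$. If $\beta$ is large enough, depending on $H$, then
$$
|\<\partial W\,\partial'W\>|\le c\,\beta L^4(1+\gamma^{-1})\,\eps^2 .
$$
\end{lemma}
\begin{proof}
Shift $H$ so that $E_0=0$, and set $\delta_\beta:=\Tr(e^{-\beta H/4}-\Pi)$. This tends to zero exponentially, so we may assume $\beta\delta_\beta\le1$. By \eqref{eq_first_derivative} and time translation invariance,
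\begin{align*}
&\<\partial W\,\partial'W\>=\beta\int\Theta_+(d\bV)\int\Theta_-(d\bV')\int_0^\beta e^{i\eta s}G(s)\,ds,\\
&G(s):=\Big\<\prod_{\xi}\varphi(\xi+s)\prod_{\xi'}\varphi(\xi')\Big\>,
\end{align*}
where $\xi,\xi'$ run over the one-point vertices of $\bV,\bV'$. Put $t:=t(\bV)+t(\bV')$ and $R:=g^{n(\bV)+n(\bV')}$. By \eqref{eq_holder}, $|G(s)|\le R$. In view of \eqref{eq_first_bound} it suffices to prove that
\begin{equation}\label{eq_cluster}
\Big|\int_0^\beta e^{i\eta s}G(s)\,ds\Big|\le R\,(4t+4\gamma^{-1}+1).
\end{equation}
This is clear if $t\ge\beta/4$, so assume $t<\beta/4$.

For $t<s<\beta-t$ the two groups of operators occupy disjoint arcs of the time circle. Thus
$$
G(s)=\frac{\Tr\big(e^{-(\beta-s-t)H}Oe^{-(s-t)H}O'\big)}{\Tr e^{-\beta H}} .
$$
Here $O,O'$ are products of operators $\Phi_I$ and contractions $e^{-s'H}$. They do not depend on $s$, and $\|O\|\|O'\|\le R$. Set $G_\infty:=\Tr(\Pi O\Pi O')/\Tr e^{-\beta H}$, so that $|G_\infty|\le R$.

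The smaller of $s-t$ and $\beta-s-t$ is $|s|_\beta-t$, and the larger is at least $\beta/4$. Replace the semigroup with the smaller time by $\Pi$, estimating the error in operator norm. Then replace the other one by $\Pi$, estimating the error in trace norm. Since $\Tr e^{-\beta H}\ge\Tr\Pi\ge1$, this gives
$$
|G(s)-G_\infty|\le R\big((1+\delta_\beta)e^{-\gamma(|s|_\beta-t)}+\delta_\beta\big).
$$
The remaining values of $s$ have measure $2t$, and for them $|G(s)-G_\infty|\le2R$. As $\int_0^\beta e^{i\eta s}G_\infty ds=0$, the bound \eqref{eq_cluster} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Insert \eqref{eq_state_bound}, \eqref{eq_second_bound} and Lemma \ref{lem_two_clusters} into \eqref{eq_master}, and let $\beta\to\infty$. Choose $\eta:=e^{-c'\sqrt L}$ with $c'$ as in Proposition \ref{prop_main}, decreased if necessary so that $\eta^{-1}$ times the finite-size error in Lemma \ref{lem_free} is at most $c\eta$. Then $\eps=2\eta$, and Lemma \ref{lem_free} gives, at zero temperature,
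$$
\Big|\sigma_{jk}(\eta)-\frac\nu{2\pi}\epsilon_{jk}\Big|\le c\,L^2(1+\gamma^{-1})\,\eta .
$$
On the other hand, \eqref{eq_spectral} at $\beta=\infty$ shows that
$$
\frac{\sigma_{12}(\eta)-\sigma_{21}(\eta)}2=\frac2{L^2\Tr\Pi}\operatorname{Im}\Tr\Big(\Pi J_1\frac{1-\Pi}{(H-E_0)^2+\eta^2}J_2\Big).
$$
Since $\|J_j\|\le cL^2$, the right-hand side differs from $\sigma^{ad}$ by at most $cL^2\eta^2\gamma^{-4}$. Adding the two errors and decreasing $c'$ to absorb $L^2$ completes the proof.
\end{proof}

\appendix
\section{The free conductivity}\label{app_free}
The following is the formula of \cite{TKNN} with an error term.

\begin{lemma}\label{lem_free}
If $h$ is periodic, $\beta=\infty$ and $\eta\in(0,1]$, then
$$
\Big|\sigma^0_{jk}(\eta)-\frac\nu{2\pi}\epsilon_{jk}\Big|\le c\,(\eta+\eta^{-1}e^{-c'L}).
$$
\end{lemma}
\begin{proof}
The environment decouples, and the fermionic ground state $0$ is the Fermi sea. Let $\omega_a\ge2\Delta$ be the energies of the particle-hole excitations and $z_a:=(J_j)_{0a}(J_k)_{a0}$. Particle and hole have the same momentum, so $\sum_a|z_a|\le cL^2$. By \eqref{eq_spectral},
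\begin{align*}
\sigma^0_{jk}(\eta)&=\frac1{\eta L^2}\Big(\<J_{jk}\>-\sum_a\Big(\frac{z_a}{\omega_a-i\eta}+\frac{\overline{z_a}}{\omega_a+i\eta}\Big)\Big)\\
&=\frac1{\eta L^2}\Big(\<J_{jk}\>-2\sum_a\frac{\operatorname{Re}z_a}{\omega_a}\Big)-\frac i{L^2}\sum_a\frac{z_a-\overline{z_a}}{\omega_a^2}+O(\eta).
\end{align*}
The first bracket is the second derivative at $A=0$ of the ground state energy $\sum_\bk\tr(\hat hP)(\bk-A)$, where $\bk$ runs over the lattice momenta. First-order perturbation theory for $P$ gives $\sum_az_a/\omega_a^2=\sum_\bk\tr(P\,\partial_jP\,\partial_kP)$. Thus
$$
\sigma^0_{jk}(\eta)=\frac1{L^2}\sum_\bk\Big(\frac1\eta\,\partial_j\partial_k\tr(\hat hP)-i\tr P[\partial_jP,\partial_kP]\Big)+O(\eta).
$$
By \eqref{eq_h}, $\hat h$ and $P$ are periodic, analytic and bounded in a strip of width $c'$. So the Riemann sums differ from the integrals by $O(e^{-c'L})$. The first integral vanishes, and the second is $\nu\epsilon_{jk}/(2\pi)$.
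\end{proof}

\section{Acoustic phonons}\label{app_phonon}
In this appendix the constants may also depend on $\cK$ and the $M^{jl}$.

\begin{lemma}\label{lem_phonon}
For the bath \eqref{eq_phonon} there is $c_{ph}$, independent of $\beta,L,L_3$, such that
$$
\max_I\sum_{I'}\int_0^\beta|D(I,I';\tau)|\,d\tau\le c_{ph}\lambda^2\Big(1+\frac{\log L}{L_3}\Big).
$$
\end{lemma}
\begin{proof}
The function $D$ is $\lambda^2$ times a fixed linear combination of the functions
$$
\frac1{\beta L^2L_3}\sum_{\bk\ne0}\ \sum_{\omega\in(2\pi/\beta)\Z}e^{i\bk\cdot(x-x',0)+i\omega\tau}f(\bk,\omega),
$$
where $\bk$ runs over the momenta of the crystal and
$$
f(\bk,\omega):=(e^{ik_j}-1)(e^{-ik_{j'}}-1)\big((\omega^2+\hat\cK(\bk))^{-1}\big)_{ll'} .
$$
Write $\mathbf q:=(\bk,\omega)\in[-\pi,\pi]^3\times\R$. We have $\omega^2+\hat\cK(\bk)\ge c'|\mathbf q|^2$. Also $\nabla\hat\cK(0)=0$, because $\hat\cK\ge0=\hat\cK(0)$. Hence the derivatives of $f$ of order $a\le6$ are bounded by $c|\mathbf q|^{-a}$ for $|\mathbf q|\le2$, and by $c(1+\omega^2)^{-1}$ for $|\mathbf q|\ge1$.

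Take a smooth $\phi$ with $\phi=1$ for $|\mathbf q|\le1$ and $\phi=0$ for $|\mathbf q|\ge2$. Set $f_0:=(1-\phi)f$ and $f_n(\mathbf q):=(\phi(2^{n-1}\mathbf q)-\phi(2^n\mathbf q))f(\mathbf q)$ for $n\ge1$. Each $f_n$ vanishes at $\bk=0$, so $\bk=0$ may be included in its sum. Every other momentum has $|\bk|\ge2\pi/L$, so only $n\le\log_2L$ contribute.

Integration by parts shows that the inverse Fourier transform on $\Z^3\times\R$ satisfies
$$
|\check f_n(Z)|\le c\,2^{-4n}(1+2^{-n}|Z|)^{-6}\quad(n\ge0).
$$
By Poisson's formula the contribution of $f_n$ is the periodization of $\check f_n$, restricted to the layer. Its $L^1$-norm on $\Lambda\times[0,\beta)$ is at most
$$
\sum_{a\in\Z}\sum_{x\in\Z^2}\int_\R|\check f_n(x,aL_3,\tau)|\,d\tau\le c\sum_{a\in\Z}\frac{2^{-n}}{(1+2^{-n}|a|L_3)^3}\le c\Big(2^{-n}+\frac1{L_3}\Big).
$$
Summing over $0\le n\le\log_2L$ proves the claim.
\end{proof}

\section*{Notation}
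\begin{tabular}{l|l|l}
Notation & Description & Reference\\
\hline
$\Delta$, $\nu$ & one-particle gap, Chern number & Subsection 1.2\\
$\Pi$, $\gamma$ & ground state projection, many-body gap & Subsection 1.2\\
$D$, $g$, $\kappa_\beta$ & bath correlation, sizes of the coupling & Subsection 1.2\\
$A$, $\partial$, $\partial'$ & twist, derivatives in its amplitudes & Subsection 2.1\\
$C_A$, $\Gamma^A$ & twisted covariance, its matrix on points & Subsection 2.2\\
$\cZ$, $W$, $\cE^A$ & full series, its logarithm, connected terms & Subsection 2.3\\
$\eps_n$ & $\eta+e^{-mL/(4n)}$ & Subsection 3.2\\
$\Theta_\pm$, $t(\bV)$ & cluster measures, extent in time & Subsection 4.1
\end{tabular}

\begin{thebibliography}{TKNN}
\bibitem[AR]{AR} A. Abdesselam and V. Rivasseau, Trees, forests and jungles: a botanical garden for cluster expansions, Lecture Notes in Physics 446 (1995), 7--36.
\bibitem[AS]{AS} J. E. Avron and R. Seiler, Quantization of the Hall conductance for general, multiparticle Schr\"odinger Hamiltonians, Phys. Rev. Lett. 54 (1985), 259--262.
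\bibitem[BBDF]{BBDF} S. Bachmann, A. Bols, W. De Roeck and M. Fraas, Quantization of conductance in gapped interacting systems, Ann. Henri Poincar\'e 19 (2018), 695--708.
\bibitem[BK]{BK} D. C. Brydges and T. Kennedy, Mayer expansions and the Hamilton--Jacobi equation, J. Stat. Phys. 48 (1987), 19--49.
\bibitem[BP]{BP} J.-B. Bru and W. de Siqueira Pedra, Universal bounds for large determinants from non-commutative H\"older inequalities in fermionic constructive quantum field theory, Math. Models Methods Appl. Sci. 27 (2017), 1963--1992.
\bibitem[CH]{CH} S. Coleman and B. Hill, No more corrections to the topological mass term in QED$_3$, Phys. Lett. B 159 (1985), 184--188.
\bibitem[CT]{CT} J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Commun. Math. Phys. 34 (1973), 251--270.
\bibitem[F]{F} Fractional Hall conductance in quantum spin systems, arXiv:2612.10740.
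\bibitem[GMP]{GMP} A. Giuliani, V. Mastropietro and M. Porta, Universality of the Hall conductivity in interacting electron systems, Commun. Math. Phys. 349 (2017), 1107--1161.
\bibitem[HM]{HM} M. B. Hastings and S. Michalakis, Quantization of Hall conductance for interacting electrons on a torus, Commun. Math. Phys. 334 (2015), 433--471.
\bibitem[K]{K} Y. Kashima, Exponential decay of equal-time four-point correlation functions in the Hubbard model on the copper-oxide lattice, Ann. Henri Poincar\'e 15 (2014).
\bibitem[K2]{K2} Y. Kashima, Exponential decay of correlation functions in many-electron systems, arXiv:1002.0772.
\bibitem[KS]{KS} A. Kapustin and N. Sopenko, Hall conductance and the statistics of flux insertions in gapped interacting lattice systems, J. Math. Phys. 61 (2020), 101901.
\bibitem[LWM]{LWM} M. Long, Y. Wang and Z. Y. Meng, Spectroscopy of phonon-coupled integer and fractional Chern insulators: emergence of polarons and chirality deficit of graviton mode, arXiv:2609.36027.
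\bibitem[N]{N} G. Nenciu, On asymptotic perturbation theory for quantum mechanics: almost invariant subspaces and gauge invariant magnetic perturbation theory, J. Math. Phys. 43 (2002), 1273--1298.
\bibitem[NTW]{NTW} Q. Niu, D. J. Thouless and Y.-S. Wu, Quantized Hall conductance as a topological invariant, Phys. Rev. B 31 (1985), 3372--3377.
\bibitem[TKNN]{TKNN} D. J. Thouless, M. Kohmoto, M. P. Nightingale and M. den Nijs, Quantized Hall conductance in a two-dimensional periodic potential, Phys. Rev. Lett. 49 (1982), 405--408.
\end{thebibliography}

\end{document}
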